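\documentclass{amsart}

\usepackage{mathtools,amssymb}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\nc}{\mathcal{W}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\wid}{\mathrm{width}}
\newcommand{\row}{\mathbf{r}}

\definecolor{darkblue}{rgb}{0.0,0,0.7}
\newcommand{\newword}[1]{\textcolor{darkblue}{\textbf{\emph{#1}}}}

\title{The pennant web basis from a single determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patrias, Pechenik, and Striker attached a polynomial to each set partition and proved that the noncrossing partitions without singletons give a web basis of the Specht module $S^{(d,d,1^\ell)}$. Their polynomial is a signed sum of products of minors, indexed by jellyfish tableaux. We show that this sum is one $n\times n$ determinant and deduce a short proof of their theorem. Permuting columns gives the symmetric group action. Adding rows gives both membership in the Specht module and the five-term recurrence. The proof is self-contained, needs no dimension count, and works over the integers.
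\end{abstract}

\maketitle

\section{Introduction}

The \emph{Specht module} $S^\lambda$ of the symmetric group $S_n$ can be realized as a space spanned by products of minors of a generic matrix. For certain shapes $\lambda$, this space has a \emph{web basis}, indexed by planar diagrams that the long cycle rotates. The classical example is the basis of noncrossing matchings for $\lambda=(d,d)$ (see \cite{KungRota}), and G.~Kuperberg \cite{Kuperberg} found such a basis for $\lambda=(d,d,d)$.

For the \newword{pennant} shapes $(d,d,1^\ell)$, the diagrams are noncrossing set partitions without singleton blocks. O.~Pechenik \cite{Pechenik} put these in bijection with standard Young tableaux of pennant shape, and B.~Rhoades \cite{Rhoades} made their span into an $S_n$-module by means of skein relations. R.~Patrias, Pechenik, and J.~Striker \cite{PPS} then realized the diagrams as explicit polynomials $[\pi]$, defined by sums over \emph{jellyfish tableaux}. The purpose of this paper is to give a short proof of their main theorem. The notation is recalled in Section~\ref{sec:background}.

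\begin{theorem}[{\cite[Theorem~1.1]{PPS}}]\label{thm:main}
Let $d\geq 1$, $n\geq 2d$, and $\lambda=(d,d,1^{n-2d})$.\footnote{The exponent $n-2d-2$ in the statement of \cite[Theorem~1.1]{PPS} is a misprint for $n-2d$; see \cite[Lemma~3.15]{PPS}.} The polynomials $[\pi]$, for $\pi$ a noncrossing partition of $\{1,\dots,n\}$ into $d$ blocks with no singletons, form a basis of $S^\lambda$. Furthermore, for every set partition $\pi$ of $\{1,\dots,n\}$ into $d$ blocks, we have $[\pi]\in S^\lambda$ and
\[
c\cdot[\pi]=(-1)^{n-1}[\mathtt{rot}(\pi)],\qquad
w_0\cdot[\pi]=(-1)^{\binom n2}[\mathtt{refl}(\pi)],
\]
where $c=n12\dots(n-1)$ is the long cycle and $w_0=n(n-1)\dots 1$ is the long element.
\end{theorem}

Most of the work in \cite{PPS} goes into showing that $[\pi]$ lies in $S^\lambda$. This is deduced from a five-term recurrence, which is proved by several pages of cofactor expansions and inversion counts. C.~Fraser, Patrias, Pechenik, and Striker \cite[\S4]{FPPS} later gave a more conceptual proof of membership, by passing to the Grassmannian $\mathrm{Gr}(n,2n)$ and computing in its Grassmann--Cayley algebra. The other substantial input to \cite{PPS} is a dimension count, which combines the standard basis of $S^\lambda$ with two bijections from \cite{Pechenik}. The extension to further shapes by J.~Kim \cite[\S3]{Kim:flamingo} likewise uses a bijection with standard tableaux.

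Our proof uses none of these tools. It rests on the observation that $[\pi]$ is a single determinant (Lemma~\ref{lem:det}). Row operations on this determinant show that a block of $\pi$ may be replaced by the sum of its two-element subsets, with every coefficient equal to $+1$ (Lemma~\ref{lem:pairs}). Iterating this identity expands $[\pi]$ in the products of minors that define $S^\lambda$. The same identity reduces the five-term recurrence to counting pairs, and the recurrence then gives spanning directly. We assume only elementary properties of determinants.

\begin{remark}
Several ideas below come from earlier work. Sums over the pairs in a block define the \emph{block operators} of Kim and Rhoades \cite{KimRhoades}, who use them to derive skein relations in an exterior algebra. Such sums also underlie Kim's embedding of the skein module in a module of matchings \cite{Kim:embedding}. Using skein relations to show that the noncrossing span is $S_n$-stable is classical for matchings, and is done for fermions in \cite{KimRhoades}. Our Lemma~\ref{lem:independent} is the leading monomial argument of \cite[Lemma~3.13]{PPS}, with an evaluation in place of the term order. To our knowledge, Lemmas~\ref{lem:det} and~\ref{lem:pairs} are new for the polynomials $[\pi]$; their closest relative is the Grassmann--Cayley formula of \cite{FPPS}.
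\end{remark}

Section~\ref{sec:background} collects the definitions. In Section~\ref{sec:main}, we establish the determinant formula and the recurrence, and then prove Theorem~\ref{thm:main}. Section~\ref{sec:final} notes some byproducts of the proof.

\section{Background}\label{sec:background}

Throughout, fix $d\geq 1$ and $n\geq 2d$, and put $\ell=n-2d$ and $\lambda=(d,d,1^\ell)$.

\subsection{Set partitions}

All set partitions in this paper are partitions of $\{1,\dots,n\}$ into $d$ blocks. Two disjoint sets \newword{cross} if there are $a<b<a'<b'$ with $a,a'$ in one set and $b,b'$ in the other. In particular, if $X$ and $Y$ cross, then some element of $Y$ lies between two elements of $X$. A set partition is \newword{noncrossing} if no two of its blocks cross. When $1,\dots,n$ are placed clockwise around a circle, this means that the blocks have disjoint convex hulls. Let $\nc(n,d)$ be the set of noncrossing partitions with no singleton block.

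A permutation $w$ sends $\pi=\{\pi_1,\dots,\pi_d\}$ to $w\cdot\pi=\{w(\pi_1),\dots,w(\pi_d)\}$. The \newword{rotation} of $\pi$ is $\mathtt{rot}(\pi)=c\cdot\pi$, and its \newword{reflection} is $\mathtt{refl}(\pi)=w_0\cdot\pi$. Both operations preserve $\nc(n,d)$.

\subsection{Pennant Specht modules}

Let $M=(x_{ij})$ be an $(\ell+2)\times n$ matrix of indeterminates. The group $S_n$ acts on $\mathbb{C}[M]$ by $w\cdot x_{ij}=x_{i,w(j)}$. Write $M_I^J$ for the minor with row set $I$ and column set $J$, both taken in increasing order, and write $p_J=M_{\{1,\dots,|J|\}}^J$.

Call a set partition \newword{elementary} if its block sizes are $2,\dots,2,\ell+2$. As in \cite[\S2.3]{PPS} and \cite[\S2.3]{FPPS}, the \newword{Specht module} is
\[
S^\lambda=\operatorname{span}\{\,p_{\pi_1}\cdots p_{\pi_d} : \pi\text{ is elementary}\,\}.
\]
We need nothing about $S^\lambda$ beyond this definition.

\subsection{Jellyfish tableaux}

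The following definition is from \cite[\S3.1]{PPS}.

\begin{definition}\label{def:jellyfish}
Let $\pi$ be a set partition with blocks listed as $\pi_1,\dots,\pi_d$. A \newword{filling} for $\pi$ is a placement of $1,\dots,n$ in distinct cells of a grid with $\ell+2$ rows and $d$ columns such that
\begin{enumerate}
\item the first two rows are full, and each later row has exactly one entry;
\item the entries of column $k$ are the elements of $\pi_k$.
\end{enumerate}
Its \newword{reading word} lists the entries row by row from the top, reading each row from left to right. A \newword{jellyfish tableau} is a filling whose columns increase downward. For a jellyfish tableau $T$, let $\sgn(T)$ be the sign of its reading word and let $R_k(T)$ be the set of rows occupied in column $k$. The \newword{web invariant} of $\pi$ is
\[
[\pi]=\sum_T\sgn(T)\prod_{k=1}^d M_{R_k(T)}^{\pi_k},
\]
summed over all jellyfish tableaux for $\pi$.
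\end{definition}

If $\pi$ has a singleton block, then it has no fillings, so $[\pi]=0$. If $\pi$ is elementary, then it has exactly one jellyfish tableau, and $[\pi]=\pm p_{\pi_1}\cdots p_{\pi_d}$. Hence
\begin{equation}\label{eq:generators}
S^\lambda=\operatorname{span}\{\,[\pi] : \pi\text{ is elementary}\,\}.
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Web invariants as determinants}

Let $\row_1,\dots,\row_{\ell+2}$ be the rows of $M$. For $B\subseteq\{1,\dots,n\}$, let $\row_i^B$ be obtained from $\row_i$ by setting the entries outside $B$ to zero. For any subsets $B_1,\dots,B_d$, not necessarily disjoint, define
\[
D(B_1,\dots,B_d)=\det\big(\row_1^{B_1},\dots,\row_1^{B_d},\ \row_2^{B_1},\dots,\row_2^{B_d},\ \row_3,\dots,\row_{\ell+2}\big).
\]
Here we have listed the $2d+\ell=n$ rows of a square matrix. Exchanging two arguments of $D$ exchanges two pairs of rows, so $D$ is symmetric in its arguments.

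\begin{lemma}\label{lem:det}
For every set partition $\pi$, we have $[\pi]=D(\pi_1,\dots,\pi_d)$. In particular, $[\pi]$ does not depend on the order of the blocks.
\end{lemma}

\begin{proof}
Expand the determinant as a sum over $u\in S_n$, where the term of $u$ takes from each row $t$ the entry in column $u(t)$. This term is nonzero exactly when $u(k),u(d+k)\in\pi_k$ for all $k$, that is, when $u(1)\cdots u(n)$ is the reading word of a filling for $\pi$. The filling is then unique, and the term is $\sgn(u)\prod_j x_{i(j),j}$, where $i(j)$ is the row of the filling that contains $j$.

Each filling arises from a unique jellyfish tableau $T$ by applying a permutation $v_k$ to the entries of each column $k$, and then $\sgn(u)=\sgn(T)\prod_k\sgn(v_k)$. Summing over $v_1,\dots,v_d$ with $T$ fixed gives $\sgn(T)\prod_k M_{R_k(T)}^{\pi_k}$.
\end{proof}

\begin{example}\label{ex:six}
The partition $\pi=\{\{1,2,3\},\{4,5,6\}\}$ has two jellyfish tableaux,
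\[
\begin{ytableau} 1&4\\ 2&5\\ 3\\ \none&6 \end{ytableau}
\qquad\text{and}\qquad
\begin{ytableau} 1&4\\ 2&5\\ \none&6\\ 3 \end{ytableau}\ ,
\]
with signs $-1$ and $+1$. Lemma~\ref{lem:det} says that
\[
[\pi]=-M_{123}^{123}M_{124}^{456}+M_{124}^{123}M_{123}^{456}=
\begin{vmatrix}
x_{11}&x_{12}&x_{13}&0&0&0\\
0&0&0&x_{14}&x_{15}&x_{16}\\
x_{21}&x_{22}&x_{23}&0&0&0\\
0&0&0&x_{24}&x_{25}&x_{26}\\
x_{31}&x_{32}&x_{33}&x_{34}&x_{35}&x_{36}\\
x_{41}&x_{42}&x_{43}&x_{44}&x_{45}&x_{46}
\end{vmatrix}.
\]
\end{example}

\begin{corollary}\label{cor:action}
For every set partition $\pi$ and every $w\in S_n$, we have $w\cdot[\pi]=\sgn(w)\,[w\cdot\pi]$.
\end{corollary}

\begin{proof}
Applying $w$ to the variables turns column $j$ of the matrix for $\pi$ into column $w(j)$ of the matrix for $w\cdot\pi$.
\end{proof}

\subsection{Pair expansion and the five-term recurrence}

Choose two distinct blocks of a set partition $\pi$, and let $C$ be their union. For a nonempty proper subset $X$ of $C$, write $\pi(X)$ for the set partition in which the two chosen blocks are replaced by $X$ and $C\setminus X$.

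\begin{lemma}\label{lem:pairs}
For every nonempty proper subset $X$ of $C$, we have
\[
[\pi(X)]=\sum_{P\subseteq X,\ |P|=2}[\pi(P)].
\]
\end{lemma}

\begin{proof}
Adding the row $\row_i^X$ to the row $\row_i^{C\setminus X}$ for $i=1,2$ gives
\[
[\pi(X)]=D(X,C\setminus X,\dots)=D(X,C,\dots),
\]
where the dots stand for the other blocks of $\pi$. In the last determinant, only the two rows $\row_1^X=\sum_{a\in X}\row_1^{\{a\}}$ and $\row_2^X=\sum_{b\in X}\row_2^{\{b\}}$ depend on $X$. Let $\Delta(a,b)$ be the determinant with these rows replaced by $\row_1^{\{a\}}$ and $\row_2^{\{b\}}$. It does not depend on $X$, and $\Delta(a,a)=0$ because two rows are proportional. By bilinearity,
\[
[\pi(X)]=\sum_{a,b\in X,\ a<b}\big(\Delta(a,b)+\Delta(b,a)\big).
\]
The case $X=\{a,b\}$ of this formula identifies each summand as $[\pi(\{a,b\})]$.
\end{proof}

For instance, the polynomial of Example~\ref{ex:six} equals $-p_{12}p_{3456}+p_{13}p_{2456}-p_{23}p_{1456}$. We also recover the recurrence of \cite[Theorem~3.11 and Corollary~3.12]{PPS}.

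\begin{corollary}\label{cor:5term}
If $C=A\sqcup B\sqcup\{i\}\sqcup\{j\}$ with $A$ and $B$ nonempty, then
\[
[\pi(A\cup\{i\})]+[\pi(A\cup\{j\})]+[\pi(\{i,j\})]=[\pi(A\cup\{i,j\})]+[\pi(A)].
\]
\end{corollary}

\begin{proof}
Expand all five terms by Lemma~\ref{lem:pairs}. Each pair in $A$ occurs twice on each side, and each other pair in $A\cup\{i,j\}$ occurs once on each side.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We prove linear independence, membership, and spanning in turn.

\begin{lemma}\label{lem:independent}
The polynomials $[\pi]$ for $\pi\in\nc(n,d)$ are linearly independent.
\end{lemma}

\begin{proof}
A noncrossing partition is determined by its set of block minima and its set of block maxima. Indeed, let $a$ be the largest minimum and let $B$ be its block. An element $e$ of another block $E$ with $a<e<\max B$ would give a crossing $\min E<a<e<\max B$. So $B$ is the interval from $a$ to the next maximum, and we may delete $B$ and repeat.

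For $\sigma\in\nc(n,d)$, let $M_\sigma$ be the following $(\ell+2)\times n$ matrix of zeros and ones. Row $1$ has its ones at the block minima of $\sigma$, row $2$ has its ones at the block maxima, and the other $\ell$ rows are the unit vectors at the $\ell$ remaining positions, in order. At $M=M_\sigma$, the matrix of $D(\sigma_1,\dots,\sigma_d)$ is a permutation matrix, so $[\sigma](M_\sigma)=\pm1$.

Put $\wid(\pi)=\sum_k(\max\pi_k-\min\pi_k)$, and suppose that $\pi\in\nc(n,d)$ has $[\pi](M_\sigma)\neq0$. No row of this determinant vanishes, so each block $\pi_k$ contains a block minimum $a_k$ and a block maximum $b_k$ of $\sigma$. These account for all $d$ minima and all $d$ maxima, so
\[
\wid(\sigma)=\sum_k(b_k-a_k)\leq\wid(\pi).
\]
Equality forces $a_k=\min\pi_k$ and $b_k=\max\pi_k$ for all $k$, and hence $\pi=\sigma$. Thus, when $\nc(n,d)$ is ordered by width, the matrix $\big([\pi](M_\sigma)\big)_{\pi,\sigma}$ is triangular with diagonal entries $\pm1$.
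\end{proof}

\begin{lemma}\label{lem:member}
For every set partition $\pi$, we have $[\pi]\in S^\lambda$.
\end{lemma}

\begin{proof}
For $k=1,\dots,d-1$ in turn, apply Lemma~\ref{lem:pairs} to the $k$th block and the last block, taking $X$ to be the $k$th block. The result is
\[
[\pi]=\sum\big[\{P_1,\dots,P_{d-1},R\}\big],
\]
where each $P_k$ ranges over the two-element subsets of $\pi_k$ and $R$ is the complement of their union. Every partition on the right is elementary, so \eqref{eq:generators} applies.
\end{proof}

\begin{lemma}\label{lem:span}
The span $V$ of the polynomials $[\pi]$ for $\pi\in\nc(n,d)$ equals $S^\lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:member}, $V\subseteq S^\lambda$. The elementary partitions form a single $S_n$-orbit, and this orbit contains the noncrossing partition
\[
\{\{1,2\},\dots,\{2d-3,2d-2\},\{2d-1,\dots,n\}\}.
\]
By \eqref{eq:generators} and Corollary~\ref{cor:action}, it therefore suffices to show that $V$ is $S_n$-stable. The group $S_n$ is generated by $c$ and the transposition $s=(1\ n)$, and $c$ preserves $\nc(n,d)$. So, again by Corollary~\ref{cor:action}, we need only show that $[s\cdot\pi]\in V$ for $\pi\in\nc(n,d)$.

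If $1$ and $n$ lie in the same block, then $s\cdot\pi=\pi$. Otherwise, write their blocks as $A\sqcup\{1\}$ and $B\sqcup\{n\}$, with union $C$. The sets $A$ and $B$ are nonempty, and $s\cdot\pi=\pi(A\cup\{n\})$. Corollary~\ref{cor:5term} gives
\begin{equation}\label{eq:skein}
[s\cdot\pi]=[\pi(A\cup\{1,n\})]+[\pi(A)]-[\pi(A\cup\{1\})]-[\pi(\{1,n\})].
\end{equation}
Since partitions with a singleton contribute zero, it remains to check that the four partitions on the right are noncrossing.

Every $a\in A$ is less than every $b\in B$, as $1<b<a<n$ would be a crossing in $\pi$. Hence, in each of the four partitions, one of the two blocks inside $C$ consists of consecutive elements of $C$ (namely $B$, $A$, $A\cup\{1\}$, and $A\cup B$, respectively). So these two blocks do not cross. Now let $E$ be a block of $\pi$ outside $C$. If $e<g<e'$ with $e,e'\in E$ and $g\in C$, then $1<e<g<e'<n$. The block of $\pi$ containing $g$ also contains $1$ or $n$, so it would cross $E$. Thus no element of $C$ lies between two elements of $E$, and $E$ crosses no subset of $C$.
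\end{proof}

Lemmas~\ref{lem:independent} and~\ref{lem:span} give the basis, and Lemma~\ref{lem:member} gives membership for all set partitions. The formulas for $c$ and $w_0$ are cases of Corollary~\ref{cor:action}, since $\sgn(c)=(-1)^{n-1}$ and $\sgn(w_0)=(-1)^{\binom n2}$. Theorem~\ref{thm:main} is proved. \qed

\section{Final remarks}\label{sec:final}

Every identity above has integer coefficients, and the triangular matrix of Lemma~\ref{lem:independent} is invertible over $\mathbb{Z}$. The proof of Theorem~\ref{thm:main} is therefore valid over any commutative ring, with $S^\lambda$ defined as the span of the same products of minors.

The enumeration used in \cite{PPS} is now a consequence: the theorem shows that $|\nc(n,d)|=\dim S^\lambda$, which is the number of standard Young tableaux of shape $\lambda$. Moreover, \eqref{eq:skein} and its rotations describe the action of every simple transposition on the basis. Up to sign conventions, these are the skein relations of \cite{Rhoades,KimRhoades}.

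The determinant formula extends to the \emph{flamingo} shapes $(d^r,1^{n-rd})$ of \cite{FPPS}. There $M$ has $n-(d-1)r$ rows, the blocks of $\pi$ are ordered, and the polynomial $[\pi]_r$ is defined as in Definition~\ref{def:jellyfish} with $r$ full rows in place of two. If we split each of the first $r$ rows of $M$ along the blocks, the proof of Lemma~\ref{lem:det} expresses $[\pi]_r$ as one $n\times n$ determinant. The proofs of Lemmas~\ref{lem:pairs} and~\ref{lem:member} then apply with $r$-element subsets in place of pairs, keeping the blocks in their given positions. This reproves the theorem of \cite[\S4]{FPPS} that $[\pi]_r\in S^{(d^r,1^{n-rd})}$. Lemma~\ref{lem:span} does not extend, since for $r\geq3$ the noncrossing invariants generally span a proper subspace; see \cite{Kim:flamingo} for a completion to a basis.

\end{document}
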